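\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\M{\mathfrak{M}}
\def\E{\mathrm{E}}
\def\bs{\mathbf{s}}
\def\ve{\varepsilon}
\def\Om{\Omega}
\def\sP{\#\mathsf{P}}
\DeclareMathOperator{\Hom}{Hom}

\title{Nested splittings and Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a counting rule for the coefficients of the Kac polynomial of any quiver without loops and any indivisible dimension vector.
In particular, the rule computes the Betti numbers of Nakajima quiver varieties of arbitrary symmetric Kac--Moody type.
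The objects counted are labeled trees that can be recognized in polynomial time, so these numbers belong to the class $\sP$.
\end{abstract}
\maketitle

\section{Introduction}
When the coefficients of a polynomial are shown to be nonnegative by a cohomological argument, it is natural to ask what they count.
Kac polynomials are a basic instance of this question in representation theory.
In the present paper, we answer it for all indivisible dimension vectors.

Let $Q$ be a quiver without loops, $I$ its set of vertices, and $\alpha\in\Z_{\ge0}^I$.
Kac \cite{K} proved that the number of isomorphism classes of absolutely indecomposable representations of $Q$ of dimension $\alpha$ over $\mathbb F_q$ is a polynomial $A_\alpha(q)\in\Z[q]$, and conjectured that its coefficients are nonnegative.
For {\em indivisible} $\alpha$ (that is, $\gcd(\alpha_i)=1$), Crawley-Boevey and Van den Bergh \cite{CV} identified the coefficients with the Betti numbers of a smooth quiver variety.
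The Nakajima varieties $\M(\mathbf v,\mathbf w)$ correspond to the special case where $\alpha$ has a coordinate equal to $1$.
Nonnegativity for all $\alpha$ was proved in \cite{HLR}.

The explicit formulas of Hua \cite{Hu} and Hausel \cite{Ha} involve a logarithm or a quotient of power series, and Nakajima's algorithm for $q,t$-characters \cite{N} involves subtraction.
Counting rules are known in special cases.
For instance, if $\alpha=(1,\ldots,1)$, then $A_\alpha(q)$ enumerates spanning trees by external activity (see \cite{AMR}), and cell decompositions for some other roots are constructed in \cite{KW}.
Following Pak \cite{P}, we say that a function has a {\em counting rule} if it lies in $\sP$, i.e., counts objects of polynomial size that can be recognized in polynomial time.
For Schubert structure constants in type $A$, a rule in this sense was found recently by Hodges and Yin \cite{HY}.
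To our knowledge, no such rule was known for the Betti numbers of quiver varieties in general.

We define finite sets $\cS(\bs,d,\theta)$ of labeled trees called {\em splittings}, and prove that for indivisible $\alpha$
$$A_\alpha(v^2)=\sum_d\ \sum_{S\in\cS(\bs,d,\theta)}v^{s(d)+\deg S}.$$
Here $d$ runs through the ways to grade $\alpha$ by integers, and $s(d)$ is an explicit quadratic function.
We then show that this is a counting rule.
The building block is the case of two vertices, where the number of splittings is given by a short recursion and is nonnegative by a theorem of Meinhardt and Reineke \cite{MR}.
Our method does not cover divisible $\alpha$.

The construction uses several ideas from the theory of wall-crossing.
Recovering all invariants from initial data along attractor flows is due to Kontsevich and Soibelman \cite{KS}.
It leads to the flow tree formula \cite{AP,AB}, which in general has signs and denominators.
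To avoid them we use the change of lattice trick of Gross, Hacking, Keel and Kontsevich \cite[Appendix C]{GHKK}, whose quantum version is due to Davison and Mandel \cite{DM}.
Splittings make their positivity proofs effective.
The link with Kac polynomials goes through a quiver with potential of the kind considered by Hernandez and Leclerc \cite{HL}, whose initial data we show to be trivial.
Results of this type were obtained by Qin \cite{Qi} and Mou \cite{Mo} using sequences of mutations. Our argument uses purity instead.

Here is the plan of the paper.
In Section \ref{s.split}, we define splittings, first on two vertices and then in general.
In Section \ref{s.wall}, we prove Theorem \ref{t.wall}, which relates splittings to wall-crossing.
In Section \ref{s.quiver}, we deduce the formula for Kac polynomials (Theorem \ref{t.Kac}), and in Section \ref{s.D4} we work out an example.
In Section \ref{s.comp}, we prove that the formula is a counting rule (Corollary \ref{c.P}) and list open questions.

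\section{Splittings of dimension vectors}\label{s.split}
In this section, we give the combinatorial definitions.
Their meaning will be explained in the next two sections.
Throughout the paper, $q=v^2$.

\subsection{Splittings on two vertices}
\begin{defin}
A {\em seed} $\bs$ is a lattice $\Z^r$ with the standard basis $\ve_1,\ldots,\ve_r$, an integral skew-symmetric form $\langle\cdot,\cdot\rangle$, and integers $h_1,\ldots,h_r$.
\end{defin}
Elements $d\in\Z^r_{\ge0}$ are called {\em dimension vectors}, and $|d|:=\sum d_j$.
We write $e\le d$ if $e$ and $d-e$ are dimension vectors, $e<d$ if in addition $e\ne d$, and $e\parallel d$ if $e\in\Q d$.
Put $\iota_d=v^{h_j}$ if $d=\ve_j$, and $\iota_d=0$ if $|d|>1$.
A {\em stability} for $d\neq0$ is a linear function $\theta$ with $\theta(d)=0$.
The main example is
$$\theta_d:=\langle\cdot,d\rangle.$$

Let $\cA_d$ be the algebra over $\Q(v)$ with basis $x^e$, $e\le d$, and product $x^ex^f=v^{\langle e,f\rangle}x^{e+f}$, where $x^{e+f}=0$ unless $e+f\le d$.
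Let $\cG_d\subset\cA_d$ be the group of elements with constant term $1$.
For $e\le d$, there is a truncation homomorphism $\cG_d\to\cG_e$.
By induction on $|e|$, every $g=\sum g_ex^e\in\cG_d$ factors uniquely as
$$g=g^\theta_+\,g^\theta_0\,g^\theta_-,$$
where the nonconstant monomials $x^e$ of the three factors satisfy $\theta(e)>0$, $\theta(e)=0$ and $\theta(e)<0$, respectively.

Let $\psi_k$ be the substitution $v\mapsto-(-v)^k$.
For $F\in\Q(v)$ and $e\ne0$, put
$$\E(F,e)=\exp\Bigl(\sum_{k\ge1}\frac1k\,\psi_k\Bigl(\frac{F}{v-v^{-1}}\Bigr)x^{ke}\Bigr).$$
Then $\E(F+F',e)=\E(F,e)\E(F',e)$.
Suppose that all exponents of $g\in\cG_d$ lie in a plane on which the form is nonzero.
Again by induction, $g$ can be written uniquely as $\prod^{\to}_e\E(F_e,e)$, where $e$ precedes $f$ whenever $\langle e,f\rangle>0$.
The same holds for the product $\prod^{\leftarrow}$ in the opposite order.

\begin{defin}
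Let $r=2$ and $c:=\langle\ve_1,\ve_2\rangle>0$.
Define $K_e\in\Q(v)$ by
$$\E(v^{h_1},\ve_1)\,\E(v^{h_2},\ve_2)=\prod\nolimits^{\leftarrow}_e\E(K_e,e).$$
\end{defin}

\begin{example}
We have $K_{(1,1)}=v^{h_1+h_2}(v^{c-1}+v^{c-3}+\ldots+v^{1-c})$.
If $c=1$ and $h_1=h_2=0$, then $K_e=0$ for all other $e$ with $|e|>1$ (this is the pentagon identity).
\end{example}

\begin{prop}\label{p.two}
The function $K_d$ is a Laurent polynomial with nonnegative integer coefficients.
Its exponents differ from $h_1d_1+h_2d_2$ by at most a polynomial in $c$ and $|d|$.
It can be computed in time polynomial in $c$, $|d|$ and the bit lengths of $h_1$, $h_2$.
\end{prop}
\begin{proof}
For $l\in\Z^2$, the automorphism $x^e\mapsto q^{l\cdot e}x^e$ takes $\E(F,e)$ to $\E(q^{l\cdot e}F,e)$.
Hence, we may assume that $h_i\in\{0,1\}$.
By Euler's identities,
\begin{equation}\label{e.Euler}
\E(v^{h_i},\ve_i)=\sum_{k\ge0}\frac{v^{h_ik^2+k}}{(q-1)\cdots(q^k-1)}\,x^{k\ve_i}.
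\end{equation}
So $g=\E(v^{h_1},\ve_1)\E(v^{h_2},\ve_2)$ is the motivic generating series of the quiver with $h_i$ loops at $i$ and $c$ arrows $2\to1$.
For $\theta=-\theta_d$, the factor $g_0^\theta=\prod_{e\parallel d}\E(K_e,e)$ is the series of its semistable representations, and $K_d$ is by definition its Donaldson--Thomas invariant.
By \cite[Theorem 1.1]{MR}, this invariant vanishes if there are no stable representations, and otherwise is the weight polynomial of the compactly supported intersection cohomology of the moduli space $Y$, shifted by $\dim Y$.
This cohomology is pure because $Y$ is equivariantly projective over an affine cone.
Hence, $K_d=\sum_k\dim IH^k_c(Y)\,v^{k-\dim Y}$ (cf. \cite{DM}).

We now compute $K_d$.
Put $u=(g_+^\theta)^{-1}$.
The coefficient of $x^e$ in $ug=g_0^\theta g_-^\theta$ equals
$$\sum_{f\le e}v^{\langle f,e\rangle}u_fg_{e-f}.$$
It vanishes if $\theta(e)>0$, which determines $u$ recursively.
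If $\theta(e)=0$, it is the coefficient of $g_0^\theta$.
Let $d=kd'$ with $d'$ indivisible, and write $g_0^\theta=\sum C_lx^{ld'}$ and $\log g_0^\theta=\sum L_lx^{ld'}$.
Then
$$lL_l=lC_l-\sum_{0<j<l}jL_jC_{l-j},\qquad
\frac{K_d}{v-v^{-1}}=\sum_{j\mid k}\frac{\mu(j)}j\,\psi_j(L_{k/j}),$$
where $\mu$ is the M\"obius function.
Multiply each of $g_e$, $u_e$, and (for $e=ld'$) $C_l$, $lL_l$ by $D_e=\prod_{i=1,2}\prod_{j=1}^{e_i}(q^j-1)$.
Since $D_e/(D_fD_{e-f})$ is a product of Gaussian binomial coefficients, the recursions then run in $\Z[v^{\pm1}]$.
They have $O(|d|^2)$ steps, and by induction on $|e|$ all exponents are $O(c|d|^3)$ and all coefficients are $2^{O(|d|^2)}$ in absolute value.
The last formula has at most $|d|$ terms.
The remaining claims follow.
\end{proof}

\subsection{Splittings in general}
We first fix a way to perturb an integer-valued stability $\theta$ for $d$.
Put $n=|d|$, $b=\max|\langle\ve_i,\ve_j\rangle|$, $M=2(b+1)n^3$, $B=2nM+1$, and
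$$\theta^\sharp(u)=B^{r+1}\theta(u)+\sum_{j=1}^rB^j\bigl(nu_j-(u_1+\ldots+u_r)d_j\bigr).$$
This is a stability for $d$.
Let $u\in\Z^r$ and $\sum|u_j|\le M$.
Then the expressions in brackets are less than $B$ in absolute value.
Hence, $\theta^\sharp(u)$ has the sign of $\theta(u)$ if $\theta(u)\ne0$, and $\theta^\sharp(u)=0$ only if $u\parallel d$.

A number $t>0$ is called a {\em wall} if $\theta^\sharp+t\theta_d$ vanishes on some $e\le d$ that is not proportional to $d$.

\begin{lemma}\label{l.plane}
If $t$ is a wall, then the vectors $f\le d$ annihilated by $\theta^\sharp+t\theta_d$ span a plane on which the form is nonzero.
\end{lemma}
\begin{proof}
Take $e$ as above.
Since $\theta^\sharp(e)\ne0$, we have $\langle e,d\rangle\ne0$.
The vector $u=\theta_d(f)e-\theta_d(e)f$ is annihilated by $\theta_d$ and $\theta^\sharp+t\theta_d$, hence, by $\theta^\sharp$.
As $\sum|u_j|\le2bn^3\le M$, we get $u\parallel d$.
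So $f$ lies in the span of $d$ and $e$.
\end{proof}

Splittings will be nested lists of integers.
We encode such lists by binary strings in a standard way, and order them lexicographically.

\begin{defin}\label{d.split}
Let $\theta$ be an integer-valued stability for $d\ne0$.
The set $\cS(\bs,d,\theta)$ of {\em splittings}, and their {\em degrees}, are defined as follows.

Suppose that $d$ has at most two nonzero coordinates.
If there is one, put $K=\iota_d$.
If there are two, say $d_i$ and $d_j$ with $\langle\ve_i,\ve_j\rangle\ge0$, put $K=K_d$ (computed for the pair $\ve_i,\ve_j$) if $\theta^\sharp(\ve_i)\theta_d(\ve_i)<0$, and $K=0$ otherwise.
A splitting of degree $k$ is a pair of integers $(k,l)$ such that $l\ge1$ and $l$ does not exceed the coefficient of $v^k$ in $K$.

If $d$ has at least three nonzero coordinates, a splitting consists of the following data.

(1) A decomposition $d=m_1e^1+\ldots+m_ke^k$ with positive integers $m_i$ and nonzero dimension vectors $e^i$.
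The vectors $e^i$ are not all proportional to $d$, and are all annihilated by $\theta^\sharp+t\theta_d$ for some (necessarily unique) $t>0$.
Let $\theta^*$ denote this function multiplied by the denominator of $t$.

(2) Splittings $S_i\in\cS(\bs,e^i,M\theta^*+\theta_{e^i})$ such that $(e^1,S_1)<\ldots<(e^k,S_k)$.

(3) A splitting $S_0\in\cS(\bs',m,-\theta_m)$ of $m=(m_1,\ldots,m_k)$, where $\bs'$ is the seed on $\Z^k$ with the form $(\langle e^i,e^j\rangle)_{i,j}$ and the integers $h'_i=\deg S_i$.

The degree of this splitting is $\deg S_0$.
\end{defin}
By Lemma \ref{l.plane}, the vectors $e^i$ lie in a plane, so they are not all basis vectors.
Hence, $|m|<|d|$.
Also $|e^i|<|d|$, so the recursion terminates and $\cS(\bs,d,\theta)$ is finite.
In the examples, we ignore the rescaling and the small perturbation that turn $\theta$ into $\theta^\sharp$.

\begin{example}
Let $\langle\ve_1,\ve_2\rangle=\langle\ve_2,\ve_3\rangle=1$, $\langle\ve_1,\ve_3\rangle=0$ and $h=0$.
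Take $d=(1,1,1)$ and $\theta=(-1,-1,2)$.
Then $\theta_d=(1,0,-1)$, and the walls are $t=1,2$.
The first wall gives one splitting of degree $0$, with $d=\ve_1+(\ve_2+\ve_3)$.
The second gives none, because $\ve_1+\ve_2$ has no splittings for $\theta^*=(1,-1,0)$.
\end{example}

\begin{example}
Change $\langle\ve_2,\ve_3\rangle$ to $2$, and take $d=(1,2,2)$ and $\theta=(-2,-13,14)$.
At the wall $t=1$, the vector $f=\ve_2+\ve_3$ has two splittings $S_\pm$ of degrees $\pm1$, and $2f$ has none.
In the decomposition $d=\ve_1+2f$, we may use $S_+$ twice, $S_-$ twice, or each of them once.
This gives three splittings of $d$, of degrees $2$, $-2$ and $0$.
\end{example}

\section{Splittings and wall-crossing}\label{s.wall}
In this section, we show that splittings describe the dependence of $g_0^\theta$ on $\theta$.
Call a stability for $d$ {\em generic} if it vanishes on $e\le d$ only when $e\parallel d$.
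For $g\in\cG_d$ and generic $\theta$, define $\Om_e(g,\theta)\in\Q(v)$ by
$$g_0^\theta=\prod_{e\parallel d}\E(\Om_e(g,\theta),e).$$
This is compatible with truncation, and depends only on the signs of $\theta$ on the vectors $e\le d$.
In what follows, $\epsilon>0$ is sufficiently small.
By uniqueness of factorization, for any stabilities $\theta$ and $\theta'$ we have
\begin{equation}\label{e.local}
g_0^{\theta+\epsilon\theta'}=(g_0^\theta)_0^{\theta'}.
\end{equation}

\begin{lemma}\label{l.initial}
For generic $\theta'$, the element $\log g_0^{\theta_d+\epsilon\theta'}$ is obtained from $\log g_0^{\theta_d}$ by keeping only the monomials $x^e$ with $e\parallel d$.
In particular, $\Om_d^*(g):=\Om_d(g,\theta_d+\epsilon\theta')$ does not depend on $\theta'$.
\end{lemma}
\begin{proof}
If $\theta_d(e)=\theta_d(f)=0$ and $e+f\parallel d$, then $\langle e,f\rangle=\langle e,e+f\rangle=0$.
Hence, commutators of monomials with exponents in $\ker\theta_d$ contain no monomials with exponent proportional to $d$.
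Now use (\ref{e.local}) and apply the Baker--Campbell--Hausdorff formula to the factorization of $g_0^{\theta_d}$ with respect to $\theta'$.
\end{proof}

\begin{defin}
An element $g$ is {\em primitive at $d$} if $\Om^*_d(g)=\iota_d$.
\end{defin}

\begin{thm}\label{t.wall}
Let $g\in\cG_d$ be primitive at all $e$ with $0<e<d$.
Then for every integer-valued stability $\theta$ for $d$,
$$\Om_d(g,\theta^\sharp)=\Om_d^*(g)-\iota_d+\sum_{S\in\cS(\bs,d,\theta)}v^{\deg S}.$$
\end{thm}
\begin{proof}
We use induction on $|d|$, for all seeds at once.
Note that if $\gamma=\prod^\to_e\E(F_e,e)$, then $F_e=\Om_e(\gamma,\theta_e)$.
Indeed, $\theta_e$ is positive on the rays that precede $e$ and negative on those that follow it.
Similarly, the factors in the opposite order are given by $\Om_e(\gamma,-\theta_e)$.

If $d$ has one nonzero coordinate, there is nothing to prove.
Suppose that it has two, $d_i$ and $d_j$ with $\langle\ve_i,\ve_j\rangle\ge0$.
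If $\theta^\sharp(\ve_i)\theta_d(\ve_i)\ge0$, then $\Om_d(g,\theta^\sharp)=\Om^*_d(g)$, and there are no splittings.
Otherwise, the above observation gives
$$g=\E(v^{h_i},\ve_i)\,\E(v^{h_j},\ve_j)\,\E(\Om_d^*(g),d),$$
where the last factor is central in $\cG_d$.
Hence, $\Om_d(g,\theta^\sharp)=K_d+\Om_d^*(g)$.

Suppose now that $d$ has at least three nonzero coordinates.
The function $t\mapsto\Om_d(g,\theta^\sharp+t\theta_d)$ is constant between the walls and equals $\Om^*_d(g)$ for $t\gg0$.
Fix a wall, and let $\theta^*$ be as in Definition \ref{d.split}.
It is enough to show that the jump
$$\Delta=\Om_d(g,\theta^*-\epsilon\theta_d)-\Om_d(g,\theta^*+\epsilon\theta_d)$$
enumerates the splittings at this wall.

By Lemma \ref{l.plane} and (\ref{e.local}), we have $g_0^{\theta^*}=\prod^\to_e\E(F_e,e)$ with $F_e=\Om_e(g,\theta^*+\epsilon\theta_e)$.
The stability $\theta^*+\epsilon\theta_e$ is generic for $e$.
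On the vectors $f\le e$, it has the same signs as $M\theta^*+\theta_e$ and $(M\theta^*+\theta_e)^\sharp$, because $|\theta_e(f)|<M$.
Let $\Sigma$ be the set of all pairs $\sigma=(e,S)$ such that $0<e<d$, $\theta^*(e)=0$ and $S\in\cS(\bs,e,M\theta^*+\theta_e)$.
By the induction hypothesis,
\begin{equation}\label{e.in}
g_0^{\theta^*}=\E(F_d,d)\prod\nolimits^{\to}_{(e,S)\in\Sigma}\E(v^{\deg S},e).
\end{equation}

Define $\phi:\Z^\Sigma\to\Z^r$ by $\phi(\ve_{(e,S)})=e$.
Make $\Z^\Sigma$ a seed by pulling back the form and putting $h_{(e,S)}=\deg S$.
Consider the algebra with basis $x^m$, where $m\ge0$ and $\phi(m)\le d$, and the product defined as before.
The product over $\Sigma$ in (\ref{e.in}) is the image of
$$g'=\prod\nolimits^{\to}_{\sigma\in\Sigma}\E(v^{h_\sigma},\ve_\sigma)$$
under the homomorphism $x^m\mapsto x^{\phi(m)}$.
The element $g'$ is primitive at every $m\neq0$.
Indeed, along the product the numbers $\theta_m(\ve_\sigma)=\langle\phi(\ve_\sigma),\phi(m)\rangle$ are first positive, then zero, and then negative.
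So $(g')_0^{\theta_m}$ is the product of the commuting factors with $\phi(\ve_\sigma)\parallel\phi(m)$, and Lemma \ref{l.initial} applies.

Put $\vartheta=-\theta_d\circ\phi$.
The monomials with $\vartheta(m)=0$ are those with $\phi(m)\parallel d$.
They commute, so $(g')_0^\vartheta=\prod_m\E(F'_m,m)$ for unique $F'_m$.
Applying the homomorphism, and using (\ref{e.local}) and (\ref{e.in}), we get
$$\Delta=\sum_{\phi(m)=d}F'_m.$$
Let $\phi(m)=d$.
Then $\vartheta=-\theta_m$, and $2\le|m|<|d|$ by Lemma \ref{l.plane}.
Let $\bs'$ be the seed on the support of $m$.
Truncating to $\cG_m$ and using (\ref{e.local}) and the induction hypothesis, we obtain
$$F'_m=\Om_m(g',(-\theta_m)^\sharp)=\sum_{S_0\in\cS(\bs',m,-\theta_m)}v^{\deg S_0}.$$
If $\phi(\ve_\sigma)\parallel d$ for all $\sigma$ in the support of $m$, then the form of $\bs'$ is zero and this sum is empty.
The remaining vectors $m$ are exactly the data (1) and (2) of Definition \ref{d.split} at the given wall.
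\end{proof}

\section{Splittings and quiver varieties}\label{s.quiver}
We now apply the preceding section to Kac polynomials.
Let $A=(a_{ij})$ be the symmetric matrix in which $a_{ij}$ is the number of arrows of $Q$ between $i$ and $j$ (in either direction).
Let $\alpha$ be indivisible, and $n=|\alpha|$.
Fix a generic stability $\theta:\Z^I\to\Z$ for $\alpha$, e.g., $\theta=0^\sharp$ for the zero form.

Let $\Gamma$ be the quiver with the vertices $(i,k)\in I\times\{0,\ldots,n-1\}$, with $a_{ij}$ arrows $(i,k)\to(j,k+1)$, and with one arrow $(i,k+2)\to(i,k)$.
A dimension vector of $\Gamma$ is a sequence $e=(e_0,\ldots,e_{n-1})$ in $\Z^I_{\ge0}$, which we extend by zeros.
The Euler form of $\Gamma$ is
$$\chi(e,f)=\sum_k\,(e_k\cdot f_k-e_k\cdot Af_{k+1}-e_{k+2}\cdot f_k).$$
Number the vertices of $\Gamma$, and let $\bs$ be the seed with $\langle e,f\rangle=\chi(e,f)-\chi(f,e)$ and $h=0$.
Extend $\theta$ by $\theta(e)=\sum\theta(e_k)$.

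\begin{defin}
A {\em grading} of $\alpha$ is a dimension vector $d$ of $\Gamma$ such that $\sum d_k=\alpha$ and $d_0\ne0$.
Put
$$s(d)=1+\sum_k\bigl(d_k\cdot A(d_k+d_{k+1})-d_k\cdot(d_k+2d_{k+1}+d_{k+2})\bigr).$$
\end{defin}

\begin{thm}\label{t.Kac}
For every quiver without loops and every indivisible $\alpha$,
$$A_\alpha(v^2)=\sum_d\ \sum_{S\in\cS(\bs,d,\theta)}v^{s(d)+\deg S},$$
where $d$ runs through the gradings of $\alpha$.
\end{thm}

\begin{example}
Let $Q$ have two vertices and $c$ arrows, and $\alpha=(1,1)$.
Only one grading has splittings, and $s(d)=c-1$ for it.
We get $A_\alpha(q)=v^{c-1}K_{(1,1)}=1+q+\ldots+q^{c-1}$.
\end{example}

To prove the theorem, we construct an element $g$ from representations of $\Gamma$, show that it is primitive, and identify $\Om_d(g,\theta)$ with the Poincar\'e polynomial of a graded quiver variety.

\subsection{Weight polynomials}
For a complex variety $X$, put
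$$[X]=\sum_{k,w}(-1)^{k+w}\dim{\rm gr}^W_wH^k_c(X,\Q)\,v^w.$$
This polynomial is additive, is multiplicative in Zariski locally trivial fibrations, and $[\C]=q$.
Let $W$ be a function on $X$ that has weight $1$ for some $\C^*$-action.
Then $W$ is a trivial fibration over $\C^*$, and we put
$$[X,W]=[W^{-1}(0)]-[W^{-1}(1)].$$
Sorting points by the values of $W$ and $W'$ gives $[X\times X',W+W']=[X,W][X',W']$.

Part (a) of the next lemma is a numerical form of the purity theorem of \cite{DMSS}, and part (b) goes back to Nakajima's appendix to \cite{CV}.

\begin{lemma}\label{l.pure}
Let $(X,W)$ be as above, with $X$ smooth and irreducible.
Suppose that for a second $\C^*$-action, $W$ has positive weight, and $X$ has an equivariant projective morphism to an affine variety that is contracted to a point.
Let $C$ be the fiber over this point.

(a) If all critical points of $W$ lie in $C$, then $[X,W]\in\Z_{\ge0}[v]$.

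(b) If $W$ has no critical points, then $[X,W]=0$.
\end{lemma}
\begin{proof}
We use the following standard facts (see \cite[Section 1]{HR}).
Restriction gives an isomorphism $H^*(X)\simeq H^*(C)$, so this cohomology is pure and $[C]$ is the Poincar\'e polynomial of $X$.
The quotient $P=(X\setminus C)/\C^*$ is a projective orbifold.
Put $Z=W^{-1}(0)$, so that $C\subset Z$ and $[X]=[Z]+(q-1)[W^{-1}(1)]$.

(a) The quotient $P_0=(Z\setminus C)/\C^*$ is a smooth orbifold divisor in $P$.
We have $[X]=[C]+(q-1)[P]$ and $[Z]=[C]+(q-1)[P_0]$, whence
$$[X,W]=[C]+q[P_0]-[P].$$
So we must show that $b_k(P)\le b_k(X)+b_{k-2}(P_0)$.
Let $\tau$ be the equivariant parameter.
The map $H^k_{\C^*}(X)\to H^k(P)$ is surjective, since the target has weight $k$, while the next term of the exact sequence (cohomology of degree $k+1$ with support in $C$) has weights greater than $k$.
Also $H^*_{\C^*}(X)/(\tau)$ embeds into $H^*(X)$.
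Hence, $\tau H^{k-2}(P)$ has codimension at most $b_k(X)$ in $H^k(P)$.
Finally, the class of $P_0$ is a nonzero multiple of $\tau$, so multiplication by $\tau$ factors through $H^{k-2}(P_0)$.

(b) Now $Z$ is a smooth divisor with the same central fiber $C$.
By Poincar\'e duality for $X$ and $Z$, we get $[X]=q[Z]$.
Hence, $[W^{-1}(1)]=[Z]$.
\end{proof}

\subsection{A primitive element}
Let $\overline Q$ be the double of $Q$, with an opposite arrow $a^*$ for each $a\in Q$.
A representation of $\Gamma$ is a graded representation $V$ of $\overline Q$, in which all arrows have degree $1$, together with an operator $\omega$ of degree $-2$ that preserves every $V_i$.
Let $R_e$ be the space of representations of dimension $e$, and $G_e$ the group of base changes.
Put
$$W={\rm tr}\Bigl(\omega\sum_{a\in Q}[a,a^*]\Bigr),\qquad
g=\sum_ev^{\chi(e,e)}\frac{[R_e,W]}{[G_e]}\,x^e.$$
The function $W$ has weight $1$ under scaling of $\omega$, and weight $3$ under scaling of all arrows.
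At a critical point of $W$, the operator $\omega$ commutes with all arrows of $\overline Q$.

Let $\zeta$ be a linear function.
A representation $V$ is {\em $\zeta$-semistable} if $\zeta(\dim V)=0$ and $\zeta(\dim N)\le0$ for all subrepresentations $N$.
We recall the Harder--Narasimhan argument of \cite{R}.
The block triangular representations with a given subrepresentation of dimension $e$ and a given quotient of dimension $f$ form an affine space, on which $W$ is the sum of its values on the two blocks.
The dimension of this space minus that of the corresponding unipotent subgroup of $G_{e+f}$ is $-\chi(f,e)$, and
\begin{equation}\label{e.twist}
\chi(e+f,e+f)-2\chi(f,e)=\chi(e,e)+\chi(f,f)+\langle e,f\rangle.
\end{equation}
Hence, representations that have a unique filtration with quotients in given classes are counted by the product of the series for these classes.
Applying this to the parts of positive, zero and negative slope $\zeta(e)/|e|$ in the Harder--Narasimhan filtration, we get
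$$g_0^\zeta=\sum_{\zeta(e)=0}c_ex^e,\qquad c_e=v^{\chi(e,e)}\frac{[R_e^{ss},W]}{[G_e]}.$$

Let $\zeta$ be generic for $d$, and $e\le d$, $e\parallel d$.
Let $X_e$ be the moduli space of pairs $(V,\xi)$, where $V\in R_e^{ss}$ and the vector $\xi\in V$ lies in no proper subrepresentation $N$ with $\zeta(\dim N)=0$.
It is the quotient of an open subset of $R_e\times\C^{|e|}$ by a free action of $G_e$, and is smooth and projective over $R_e/\!/G_e$ (see \cite{ER}).
Any vector in a semistable representation lies in a unique minimal subrepresentation with $\zeta=0$, and the quotient by it is semistable.
The same counting argument therefore gives
\begin{equation}\label{e.framed}
(q^{|d|}-1)\,c_d=\sum_{0<e\le d,\ e\parallel d}v^{\chi(e,e)}[X_e,W]\,c_{d-e}.
\end{equation}
Every oriented cycle of $\Gamma$ contains $\omega$, which is nilpotent.
So at a critical point of $W$ all cycles act nilpotently.
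Since traces of cycles generate $\C[R_e]^{G_e}$, Lemma \ref{l.pure}(a) applies to $X_e$.

\begin{lemma}\label{l.empty}
If $d$ has at least two nonzero coordinates, then $\Om_d(g,\zeta)=0$ for some generic $\zeta$.
\end{lemma}
\begin{proof}
By Lemma \ref{l.pure}(b) and (\ref{e.framed}), applied to $d$ and to the smaller vectors proportional to it, it is enough to find a generic $\zeta$ such that no critical representation $V$ with $0<\dim V\le d$ is $\zeta$-semistable.

Decompose every $V_i$ into graded Jordan blocks of $\omega$.
A block occupies degrees $k,k+2,\ldots,l$.
Let $\kappa(e)=\sum k|e_k|/|e|$ be the mean degree, and put $\zeta_0(e)=|e|(\kappa(e)-\kappa(d))$.

Suppose that $d$ is not proportional to the dimension vector of a block.
Let $\zeta$ be a small generic perturbation of $\zeta_0$, and $V$ a critical $\zeta$-semistable representation.
Then $V$ is $\zeta_0$-semistable.
If there is a nonzero map of degree $1$ that commutes with $\omega$ from a block in degrees $k,\ldots,l$ to a block in degrees $k',\ldots,l'$, then $k'>k$ and $l'>l$.
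Hence, the sum $N$ of the blocks with the largest mean degree is killed by all arrows of $\overline Q$, and is a subrepresentation.
By semistability, $N=V$.
So every block is a direct summand of $V$, and $\zeta$ vanishes on its dimension vector.
This contradicts genericity.

Suppose that $d$ is proportional to the dimension vector of a block.
Then the graded piece of $V$ of lowest degree is a subrepresentation on which $-\zeta_0$ is positive.
So a small generic perturbation of $-\zeta_0$ has the required property.
\end{proof}

\begin{prop}\label{p.primitive}
The element $g$ is primitive at every $d\ne0$.
\end{prop}
\begin{proof}
For multiples of a basis vector, this follows from (\ref{e.Euler}), since $\Gamma$ has no loops.
For other $d$, we use induction.
Theorem \ref{t.wall} and Lemma \ref{l.empty} give
$$-\Om_d^*(g)\in\Z_{\ge0}[v^{\pm1}].$$
On the other hand, take $\zeta=\theta_d+\epsilon\theta'$ with generic $\theta'$ in (\ref{e.framed}).
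If $0<e<d$ and $e\parallel d$, then $\Om_e(g,\zeta)=\Om_e^*(g)=0$.
So $c_e=0$ for all such $e$, and $c_d=\Om_d^*(g)/(v-v^{-1})$.
By Lemma \ref{l.pure}(a),
$$(v+v^3+\ldots+v^{2|d|-1})\,\Om_d^*(g)=v^{\chi(d,d)}[X_d,W]\in\Z_{\ge0}[v^{\pm1}].$$
Hence, $\Om_d^*(g)=0$.
\end{proof}

\subsection{Fixed points on the quiver variety}
A {\em preprojective module} is a representation of $\overline Q$ with $\sum[a,a^*]=0$.
Let $\M$ be the moduli space of $\theta$-semistable preprojective modules of dimension $\alpha$.
All of them are stable.
By \cite[Section 2]{CV}, the variety $\M$ is smooth of pure dimension $2p=2-2\,\alpha\cdot\alpha+\alpha\cdot A\alpha$ (or empty), is projective over an affine cone, has pure cohomology, and
\begin{equation}\label{e.CV}
[\M]=q^pA_\alpha(q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.Kac}]
Let $\C^*$ act on $\M$ by scaling all arrows.
A fixed point is a stable module that admits a grading in which the arrows have degree $1$ (cf. \cite{N}).
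The grading is unique up to a shift, and its degrees form an interval.
Stability can be tested on graded submodules, since the leading terms of any submodule form a graded submodule of the same dimension.
So the fixed locus is the disjoint union, over the gradings $d$ of $\alpha$, of the moduli spaces $\M_d$ of stable graded modules.

We first compute $[\M_d]$.
Let $\Lambda_e$ be the variety of graded preprojective modules of dimension $e$, and
$$\chi'(e,f)=\sum_k\,(e_k\cdot f_k-e_k\cdot Af_{k+1}+e_k\cdot f_{k+2}).$$
The forms $\chi'$ and $\chi$ have the same skew-symmetric part.
The function $W$ is linear in $\omega$, and vanishes identically in $\omega$ exactly over $\Lambda_e$.
Hence, $[R_e,W]=q^{\sum e_k\cdot e_{k+2}}[\Lambda_e]$, and
$$g=\sum_ev^{\chi'(e,e)}\frac{[\Lambda_e]}{[G_e]}\,x^e.$$
For graded modules $L$ and $N$, consider the standard complex
\begin{equation}\label{e.complex}
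\bigoplus_{i\in I}\Hom_{k}(L_i,N_i)\to\bigoplus_{(i\to j)\in\overline Q}\Hom_{k+1}(L_i,N_j)\to\bigoplus_{i\in I}\Hom_{k+2}(L_i,N_i),
\end{equation}
where $\Hom_k$ denotes linear maps of degree $k$.
For $k=0$, the kernel of the second map is the space of block triangular modules with submodule $N$ and quotient $L$.
By the trace pairing, its cokernel is dual to the space of module homomorphisms $N\to L$ of degree $-2$.
Since $\theta$ is invariant under shifts of grading, this space is zero if all Harder--Narasimhan slopes of $N$ exceed those of $L$.
Therefore the argument based on (\ref{e.twist}) works for $\Lambda_e$, $\chi'$ and $\theta$.
It shows that the coefficient of $x^d$ in $g_0^\theta$ is $v^{\chi'(d,d)}[\M_d]/(q-1)$.
This coefficient is also $\Om_d(g,\theta)/(v-v^{-1})$, because $\theta(e)\ne0$ for $0<e<d$.
By Proposition \ref{p.primitive} and Theorem \ref{t.wall},
\begin{equation}\label{e.graded}
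[\M_d]=v^{1-\chi'(d,d)}\sum_{S\in\cS(\bs,d,\theta)}v^{\deg S}.
\end{equation}

Let $T_w$ be the weight $w$ part of the tangent space to $\M$ at $V\in\M_d$.
It is the middle cohomology of (\ref{e.complex}) for $L=N=V$ and $k=-w$.
The outer cohomology groups vanish, except for one copy of $\C$ at $w=0$ and one at $w=2$.
Hence, $\dim T_w=\dim T_{2-w}$, and
$$t_1(d):=\dim T_1=\sum_k\,(d_k\cdot Ad_k-2\,d_k\cdot d_{k+1}).$$
So the positive weights span a space of dimension $p+t_1(d)/2$.
Every orbit in $\M$ has a limit at $0\in\C$, and the Bia{\l}ynicki-Birula decomposition gives
$$[\M]=\sum_dv^{2p+t_1(d)}[\M_d].$$
It remains to use (\ref{e.CV}), (\ref{e.graded}) and the equality $s(d)=t_1(d)+1-\chi'(d,d)$.
\end{proof}

\section{$\widetilde D_4$ example}\label{s.D4}
Let $Q$ be the star with center $0$ and leaves $1,2,3,4$.
Take $\alpha=(2;1,1,1,1)$ and $\theta=(-1;-1,-1,-1,5)$.
Put
$$z=\ve_{4,0},\quad a=\ve_{0,1},\quad b_i=\ve_{i,2},\quad c=\ve_{0,3},\quad b_i'=\ve_{i,4}\qquad(i=1,2,3).$$

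Consider the grading $d=z+a+b_1+b_2+b_3+c$.
Then $s(d)=1$, and $\theta_d$ takes the values $-1,-1,0,2$ on $z,a,b_i,c$, respectively.
At the first wall, $d$ decomposes as $c+(d-c)$.
The vector $d-c$ then loses $b_1,b_2,b_3$ one at a time, in the order set by the perturbation, and we are left with $z+a$.
The form equals $2$ at the first step and $1$ at all later steps.
So we get two splittings, of degrees $1$ and $-1$, which contribute $q+1$.

Now replace one of the $b_i$ by $b_i'$.
Each of the three resulting gradings has $s=0$.
First $b_i'$ splits off, then $c$, and then the two remaining $b_j$, and the form equals $1$ at every step.
So each of these gradings contributes $1$.
The total is $q+4$, which is the well-known value of $A_\alpha(q)$.
In particular, by Theorem \ref{t.Kac} there are no other splittings.

\section{Complexity of splittings and open questions}\label{s.comp}
\subsection{Recognizing splittings}
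Definition \ref{d.split} is recursive in two directions: in the parts $e^i$ and in the multiplicities $m$.
Nevertheless, splittings are small.

\begin{prop}\label{p.size}
Every $S\in\cS(\bs,d,\theta)$ has bit length polynomial in $r$, $b$, $|d|$ and the bit lengths of $\theta$ and $h$.
Membership in $\cS(\bs,d,\theta)$ can be decided, and $\deg S$ computed, in time polynomial in the same parameters.
\end{prop}
\begin{proof}
Put $n=|d|$.
Regard $S$ as a rooted tree in which an internal node has the children $S_0,S_1,\ldots,S_k$.
For an internal node with dimension vector $e=\sum m_ie^i$, we have $k\le n$ and
$$(|m|-1)+\sum_{i=1}^k(|e^i|-1)\le|e|-1,$$
because $(m_i-1)(|e^i|-1)\ge0$.
At least two terms on the left are positive, since $|m|\ge2$ and some $e^i$ is not a basis vector.
By induction, a splitting of a vector $e$ with $|e|\ge2$ has at most $|e|-2$ internal nodes.
So $S$ has $O(n^2)$ nodes and depth at most $n$.

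We now bound the numbers that occur.
Every new seed has rank at most $n$.
It has a form-preserving map to the original lattice that takes its basis vectors and the current dimension vector to vectors $\le d$.
Hence, the entries of its form are at most $bn^2$ in absolute value, and at every node $M$ and $B$ are polynomially bounded.
A wall is a number $-\theta^\sharp(f)/\theta_e(f)$, whose denominator is polynomially bounded.
So passing from a node to a child increases the bit length of each coordinate of the stability by at most a fixed polynomial in $r$, $b$, $n$.

For a node $S'$ with dimension vector $e$ and seed integers $h$, put $\delta(S')=\deg S'-h\cdot e$.
At a leaf, $\delta$ is polynomially bounded by Proposition \ref{p.two}.
At an internal node, $\delta(S')=\delta(S_0)+\sum m_i\delta(S_i)$.
Hence, all degrees have polynomial bit length.
By Proposition \ref{p.two}, so do the labels $l$ at the leaves.

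To test a list within these size bounds, traverse the tree.
At an internal node, check condition (1) of Definition \ref{d.split} and compute $\theta^*$.
Then test $S_1,\ldots,S_k$ and their order, form $\bs'$ from their degrees, and test $S_0$.
At a leaf, compute $K$ by Proposition \ref{p.two}.
Each node is visited once and takes polynomial time.
\end{proof}

We assume that a quiver is given by its lists of vertices and arrows, and that dimension vectors are written in unary.

\begin{cor}\label{c.P}
The coefficient of $q^k$ in $A_\alpha(q)$, as a function of a quiver $Q$ without loops, an indivisible vector $\alpha$ and an integer $k$, belongs to $\sP$.
It is $\sP$-complete under Turing reductions.
The Betti numbers of the Nakajima varieties $\M(\mathbf v,\mathbf w)$ of quivers without loops also belong to $\sP$.
\end{cor}
\begin{proof}
By Theorem \ref{t.Kac} with $\theta=0^\sharp$, the coefficient counts the pairs $(d,S)$ such that $s(d)+\deg S=2k$.
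By Proposition \ref{p.size}, these pairs have polynomial size and can be recognized in polynomial time.
For $\alpha=(1,\ldots,1)$, the number $A_\alpha(2)$ counts the connected spanning subgraphs of $Q$, which is a $\sP$-hard problem \cite{PB}.
Finally, $\M(\mathbf v,\mathbf w)$ is the variety $\M$ for the quiver with one extra vertex joined to each $i$ by $\mathbf w_i$ arrows, and for $\alpha=(\mathbf v,1)$.
By (\ref{e.CV}), purity and Poincar\'e duality, its odd Betti numbers vanish, and $b_{2k}$ is the coefficient of $q^{p-k}$ in $A_\alpha(q)$.
\end{proof}

\subsection{Open questions}
The main remaining question is whether Corollary \ref{c.P} holds for divisible $\alpha$.
Proposition \ref{p.primitive} is valid for all dimension vectors, but the variety $\M$ is in general singular, and the last step in the proof of Theorem \ref{t.Kac} fails.
By \cite{HLR}, the polynomial $A_\alpha(q)$ describes the sign-isotypic part of the cohomology of a larger smooth quiver variety under a Weyl group action.
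Theorem \ref{t.Kac} applies to that variety, so it would be enough to single out this part among its splittings.

It would also be interesting to replace the integer labels at the leaves by an elementary model, such as lattice paths, for the polynomials $K_d$.
Finally, Kac \cite{K} suggested that the coefficients of $A_\alpha(q)$ count cells in a decomposition of the set of indecomposable representations.
We do not know whether such cells can be attached to splittings.

\end{document}
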